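\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,tabularx}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}
\newcommand{\op}{\mathrm{op}}
\newcommand{\one}{\mathbf 1}
\newcommand{\rr}{\mathbf r}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\proofstep}[2]{\par\medskip\noindent\textbf{Step #1: #2.}}

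\begin{document}

\title[Multilinear forms with prescribed coefficient moduli]{Sharp Thresholds for Multilinear Forms with Prescribed Coefficient Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khinchine's inequality bounds the norm of an $m$-linear form on $\ell_p$ from below by a square function of its coefficients. We determine when a choice of signs attains this bound. For $m\ge3$, it is attained on every support, up to a constant depending only on $m$ and $p$, if and only if
\[
 p\le\frac m{m-1}\qquad\text{or}\qquad p>m-1 .
\]
In the same ranges, except possibly at $p=m$, the moduli of the coefficients may be prescribed arbitrarily. This characterizes the coefficient moduli of bounded forms. Between the two thresholds there is a second obstruction, of Ramsey type. In particular, Lust-Piquard's coefficient theorem for operators on Hilbert space fails for trilinear forms.
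\end{abstract}

\maketitle

\section{Introduction}

The inequalities of Littlewood, Bohnenblust--Hille and Hardy--Littlewood give necessary conditions for an array to be the modulus of the coefficient array of a bounded multilinear form. Constructions of Kahane--Salem--Zygmund type give sufficient conditions. Behind both lies one problem: given nonnegative numbers $a_{\mathbf i}$, $\mathbf i\in\N^m$, how small can the norm of a form with these moduli be?

Bayart \cite{Bayart} studied coefficient inequalities on $\ell_p$ for prescribed supports $\Lambda\subset\N^m$. Barbosa, Pellegrino, Raposo and Teixeira \cite{BPRT} found the critical exponent for the existence of a unimodular form with $n^d$ coefficients in $[n]^m$ and norm $n^{o(1)}$. Barbosa, N\'u\~nez-Alarc\'on, Raposo and Santos \cite{BNRS} then found, for $p\ge2$, the least norm of such a form up to a factor $n^{o(1)}$. In these two results the support is chosen together with the signs. Here the support is given, and the estimates are independent of the dimension.

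For an array $t=(t_{\mathbf i})_{\mathbf i\in\N^m}$, let $\|t\|_\op$ be the norm of the associated $m$-linear form on $\ell_p$, or on $c_0$ if $p=\infty$. The scalar field affects only constants depending on $m$.

\begin{definition}
For a nonnegative array $a$, put
\[
 S_p(a):=\sup_{\|x^{(1)}\|_p,\ldots,\|x^{(m)}\|_p\le1}\ \sum_{j=1}^m\sum_{r\in\N}
 \Bigl(\sum_{\mathbf i:\,i_j=r}a_{\mathbf i}^2\,\bigl|x^{(1)}_{i_1}\cdots x^{(m)}_{i_m}\bigr|^2\Bigr)^{1/2},
 \qquad
 U_p(a):=\inf_{|t|=a}\|t\|_\op .
\]
\end{definition}

The multiple Khinchine inequality gives $S_p(a)\le C_mU_p(a)$. This is the usual first step in the proof of a coefficient inequality. We ask whether it can be reversed.

Two results on matrices suggest that it can. Lust-Piquard \cite{LP} proved that a matrix with rows and columns uniformly bounded in $\ell_2$ is dominated entrywise by a bounded operator on $\ell_2$. Marcus, Spielman and Srivastava \cite{MSS} removed a logarithm from a theorem of Bilu and Linial \cite{BL}: every bipartite graph of maximal degree $\Delta$ has a signing of norm at most $2\sqrt\Delta$. Independent random signs do not achieve such bounds, because a large array contains exceptional regions. For the norms of random matrices and tensors, see \cite{LvHY,LuccaPesenti,DaiWang}.

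\subsection{Unimodular forms on arbitrary supports}

For $m\ge3$ the answer changes twice as $p$ increases.

\begin{maintheorem}\label{thm:A}
Let $m\ge3$ and $p\in[1,\infty]$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is $C$ such that $U_p(\one_\Lambda)\le C\,S_p(\one_\Lambda)$ for every $\Lambda\subset\N^m$.
\item[(ii)] $p\le m/(m-1)$ or $p>m-1$.
\end{enumerate}
When \textup{(ii)} holds, the bound is attained with coefficients $\pm1$.
\end{maintheorem}

The two thresholds are the values taken by the product-summability exponent of \cite{BPRT} at the ends of its central regime. The Hardy--Littlewood range $p>m$ is the easy part of the theorem, since random signs suffice there. The difficulty lies in $p\le m$. At $p=m$ we obtain a signing theorem for hypergraphs with no logarithmic factor.

\begin{corollary}\label{cor:BL}
Let $m\ge3$. Every $m$-partite $m$-uniform hypergraph of maximal degree $\Delta$ has a signing whose norm as an $m$-linear form on $\ell_m$ is at most $C_m\Delta^{1-1/m}$. The order in $\Delta$ is optimal.
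\end{corollary}

\subsection{Arbitrary moduli}

\begin{maintheorem}\label{thm:B}
Let $m\ge3$, and suppose that $1\le p\le m/(m-1)$, or that $p>m-1$ and $p\ne m$. For every nonnegative array $a$ there are signs $\eps_{\mathbf i}=\pm1$ such that
\[
 \|(\eps_{\mathbf i}a_{\mathbf i})\|_\op\le C_{m,p}\,S_p(a).
\]
Hence $a$ is the modulus of a bounded $m$-linear form on $\ell_p$ if and only if $S_p(a)<\infty$.
\end{maintheorem}

In these ranges, every inequality for the moduli of the coefficients therefore follows from Khinchine's inequality, up to its constant.

For $p\le2$ the criterion is explicit. A \emph{fiber} of an array is obtained by fixing all indices but one. By the triangle inequality in $\ell_{p'/2}$, the number $S_p(a)$ lies between the supremum of the $\ell_{p'}$ norms of the fibers and $m$ times this supremum.

\begin{corollary}\label{cor:fibers}
Let $m\ge3$ and $1\le p\le2$. The moduli of the bounded $m$-linear forms on $\ell_p$ are exactly the nonnegative arrays with fibers uniformly bounded in $\ell_{p'}$ if and only if $p\le m/(m-1)$.
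\end{corollary}

\subsection{The Ramsey obstruction}

\begin{maintheorem}\label{thm:C}
Let $m\ge3$ and $m/(m-1)<p\le m-1$. There are finite supports $\Lambda_n$ with $S_p(\one_{\Lambda_n})\le m$, and numbers $\delta_n\to0$, such that
\[
 \frac1{|\Lambda_n|}\sum_{\mathbf i\in\Lambda_n}|t_{\mathbf i}|\le\delta_n\|t\|_\op
\]
for every array $t$ supported on $\Lambda_n$. If $p\le2$, this holds for all arrays $t$.
\end{maintheorem}

For $m=3$ and $p=2$, one may take the addition table of $\mathbb Z_2^n$. Each of its fibers contains one point, yet trilinear forms dominating it have norms tending to infinity.

Two points remain open. For $p=m$ and general moduli, we prove Theorem~\ref{thm:B} only with an extra factor $\log\log(16S_m(a)/\alpha)$, where $\alpha$ is the least nonzero entry. Between the thresholds, we show that $U_p(a)/S_p(a)$ is unbounded, and that it is $O(\sqrt{\log2N})$ for arrays with $N$ nonzero entries. We do not determine its growth.

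\medskip
\noindent\textbf{Notation.}
By compactness, the upper bounds need only be proved for finitely supported $a$. We view $a$ as a weighted hypergraph on a finite set $V=V_1\sqcup\dots\sqcup V_m$. An \emph{edge} is a set $e$ with one vertex in each part and $a_e>0$. Two vertices are adjacent if they lie on a common edge, and distances refer to this graph. The constants $c,C$, and those implicit in $\lesssim$, depend only on $m$ and $p$.

\begin{center}\small
\begin{tabularx}{0.94\textwidth}{@{}lX@{}}
\hline
Symbol & Meaning\\
\hline
$\|x\|$, $x^J$ & the $\ell_p$ norm of $x\in\R^V$, and $\prod_{v\in J}x_v$\\
$V_I$ & $\bigcup_{i\in I}V_i$, for $I\subset[m]$\\
$P(x)$ & $\sum_e\eps_ea_ex^e$\\
$\rho_J(x)$ & $\sum_{e\supset J}a_e^2(x^{e\setminus J})^2$, with $\rho_v:=\rho_{\{v\}}$\\
$\sigma_v(x)$, $Q(x)$ & $|x_v|\rho_v(x)^{1/2}$, and $\sum_v\sigma_v(x)$\\
dyadic vector & a vector with entries in $\{0\}\cup\{\pm2^k:k\in\mathbb Z\}$\\
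\hline
\end{tabularx}
\end{center}

Thus $Q(x)\le S_p(a)\|x\|^m$ and $\|\eps a\|_\op\lesssim\sup_{\|x\|\le1}|P(x)|$. Since $P$ is affine in each coordinate,
\begin{equation}\label{eq:domination}
 |P(x)|\le\max\{|P(x')|:|x'|=y\}\qquad\text{whenever }|x|\le y.
\end{equation}
In particular, it suffices to test $P$ on dyadic vectors.

\section{Probabilistic tools}

\subsection{A Gaussian comparison}

Comparison with a process that has one Gaussian variable per row is used by van Handel \cite{vH}. We use instead one independent standard Gaussian $g_{v,\xi}$ for each vertex $v$ and each dyadic value $\xi$. For a finite set $X$ of dyadic vectors and numbers $s_v(x)\ge0$, put
\[
 W(s):=\E\max_{x\in X}\sum_v|g_{v,x_v}|\,s_v(x).
\]

\begin{lemma}\label{lem:gauss}
\textup{(a)} Suppose that vectors $c(x)$, $x\in X$, satisfy
\[
 \|c(x)-c(x')\|_2^2\le2\sum_{v:\,x_v\ne x'_v}\bigl(s_v(x)^2+s_v(x')^2\bigr).
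\]
Then, for independent random signs,
$\E\max_{x}|\langle\eps,c(x)\rangle|\lesssim\min_x\|c(x)\|_2+W(s)$.

\textup{(b)} Let $\beta<1$. Suppose that, for all $T\ge1$ and $x_1,\ldots,x_T\in X$,
\[
 \sum_{v,\xi}\max\{s_v(x_i):(x_i)_v=\xi\}\le BT^\beta,
\]
where $\max\varnothing:=0$. Then $W(s)\le C_\beta B$.
\end{lemma}

\begin{proof}
(a) Replace the signs by Gaussians, at the cost of a constant. The increments of the resulting process are dominated in $L_2$ by those of $\sqrt2\sum_vg_{v,x_v}s_v(x)$, so the Sudakov--Fernique inequality \cite{LT} applies. For the absolute value, use $\E\max|Z_x|\le\E|Z_{x_0}|+2\E\max Z_x$, which holds for every symmetric process.

(b) Fix $u>0$ and let $T:=\lfloor1/\Pp(|g|>u)\rfloor$. There are disjoint random sets $A_1,\ldots,A_T$, each distributed as $\{(v,\xi):|g_{v,\xi}|>u\}$. Let $x_i$ maximize $\sum_v\one_{A_i}(v,x_v)s_v(x)$. The sum of the $T$ maxima is at most $BT^\beta$, so each has expectation at most $BT^{\beta-1}$. Integrate over $u$.
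\end{proof}

\begin{corollary}\label{cor:HL}
Let $I\subset[m]$ with $1\le|I|<p$, and let $h$ vanish on $V_I$. Let $z$ range over the unit ball of $\ell_p(V_I)$. Then
\[
 \E\max_z|P(z+h)|\lesssim S^I(h):=\max_z\sum_{v\in V_I}\sigma_v(z+h).
\]
\end{corollary}

\begin{proof}
It suffices to treat a finite set of dyadic $z$. Take $c_e(z)=a_e(z+h)^e$, and $s_v(z)=\sigma_v(z+h)$ for $v\in V_I$. The hypothesis of Lemma~\ref{lem:gauss}(a) holds, and $\|c(z)\|_2\le S^I(h)$.

Given $z_1,\ldots,z_T$, let $y:=\max_i|z_i|$, so that $\|y\|\le T^{1/p}$. The dyadic numbers $\xi$ with $|\xi|\le y_v$ satisfy $\sum|\xi|\le4y_v$. Hence the sum in Lemma~\ref{lem:gauss}(b) is at most
\[
 4\sum_{v\in V_I}\sigma_v(y+h)\le4T^{|I|/p}S^I(h).\qedhere
\]
\end{proof}

Lemma~\ref{lem:gauss}(a) also gives the logarithmic bound stated in the introduction. If $a$ has $N$ nonzero entries, we may take $|V|\le mN$. By \eqref{eq:domination}, we need only dyadic vectors of bounded norm with all entries at least $1/N$ in modulus. These involve $O(N\log2N)$ Gaussians. So $U_p(a)\lesssim\sqrt{\log2N}\,S_p(a)$ for every $p$.

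\subsection{The local lemma}

Following Bilu and Linial \cite{BL}, we choose signs by applying the Lov\'asz local lemma to connected configurations. Recall that a graph of maximal degree $\Delta\ge1$ has at most $(\ee\Delta)^n$ connected sets of size $n$ through a given vertex.

\begin{lemma}\label{lem:LLL}
Consider finitely many events $\mathcal B$, each determined by a nonempty set $I(\mathcal B)$ of independent variables. Let $0<\kappa\le1$, and suppose that for every variable $i$,
\[
 \sum_{\mathcal B:\,i\in I(\mathcal B)}\Pp(\mathcal B)\,\ee^{\kappa|I(\mathcal B)|}\le\frac\kappa2 .
\]
Then with positive probability no $\mathcal B$ occurs. Conditioning on this multiplies the probability of an event determined by one variable by at most $\ee^\kappa$.
\end{lemma}

\begin{proof}
Give $\mathcal B$ the weight $w(\mathcal B):=\Pp(\mathcal B)\ee^{\kappa|I(\mathcal B)|}\le1/2$. The product of $1-w(\mathcal B)$ over the events involving a given variable is at least $\ee^{-\kappa}$. Apply the asymmetric local lemma and its conditional form \cite[Theorem~1.1]{HSS}.
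\end{proof}

\section{Exponents below the first threshold}\label{sec:low}

For $p=1$ the norm of a form is the supremum of the moduli of its coefficients, and there is nothing to prove. In this section $1<p\le m/(m-1)$, $q:=p'\ge m$, and $S_p(a)\le1$. Every fiber then has $\ell_q$ norm at most one.

For $D=2,4,8,\ldots$, let $E_D$ be the set of edges with $1/D<a_e^q\le2/D$. On $E_D$ put $b_e:=(D/2)^{1/q}a_e\le1$. A fiber contains fewer than $D$ edges of $E_D$.

Two edges are \emph{close} if they differ in exactly one vertex, and components of a set of edges refer to this relation. In a \emph{$j$-fiber}, only the vertex in $V_j$ varies. The \emph{$j$-cells} of a set of edges are its components when the vertex in $V_j$ is not allowed to vary.

\subsection{Counting edges in a box}

Let $B=B_1\times\dots\times B_m$ with $|B_i|\le k_i$, and put $K:=\prod_ik_i$ and $K_i:=K/k_i$. For $d>0$, let $\Delta_j(d)$ be the ratio of the largest to the smallest of the numbers $k_j/d$ and $k_i$, $i\ne j$. Define
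\begin{equation}\label{eq:Phi}
 \Phi_j(d):=d^{1/q}K^{1/p}\Delta_j(d)^{-1/(4q)}=d^{\theta_j}\prod_ik_i^{1-\theta_i}.
\end{equation}
Here $\theta$ is obtained from $(1/q,\ldots,1/q)$ by moving $1/(4q)$ from the index of the smallest number to that of the largest. Thus $3/(4q)\le\theta_i\le5/12$ and $\sum_i\theta_i\le1$.

\begin{lemma}\label{lem:count}
Every nonempty $A\subset E_D\cap B$ has a nonempty subset $A'$ with the following property. If some $j$-cell of $A'$ has at most $\lambda$ edges and $|A|\le dK_j$, then
\[
 |A|\le m\lambda^{5/12}\Bigl(\frac{|A|}{dK_j}\Bigr)^{3/(4q)}\Phi_j(d).
\]
\end{lemma}

\begin{proof}
As long as some $i$-fiber meets the current set in a positive number of edges smaller than $|A|/(mK_i)$, delete those edges. Fewer than $|A|$ edges are deleted. In the remaining set $A'$, every nonempty $i$-fiber has at least $d_i:=\max\{1,|A|/(mK_i)\}$ edges.

Changing the coordinates $i\ne j$ one after another shows that every $j$-cell of $A'$ has at least $\prod_{i\ne j}d_i$ edges. So this product is at most $\lambda$, and
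\[
 |A|\le|A|^{\theta_j}\prod_{i\ne j}(md_iK_i)^{\theta_i}\,K^{1-\sum_i\theta_i}
 \le m\lambda^{5/12}\Bigl(\frac{|A|}{dK_j}\Bigr)^{\theta_j}\Phi_j(d).\qedhere
\]
\end{proof}

\subsection{Signs on one level}

\begin{proposition}\label{prop:level}
There are signs on $E_D$ such that, for every box $B$ and every $x\in[-1,1]^V$, the quantity $\Sigma:=|\sum_{e\in E_D\cap B}\eps_eb_ex^e|$ satisfies
\begin{align}
 \Sigma&\lesssim\sqrt{\log D}\,\max_j\Phi_j(D),\label{eq:crude}\\
 \Sigma&\lesssim\Phi_j(N_j/K_j)+K_j\sqrt D\log D\qquad(1\le j\le m).\label{eq:fine}
\end{align}
Here $N_j$ counts the edges of $E_D$ whose vertex in $V_i$ lies in $B_i$ for all $i\ne j$, and $\Phi_j(0):=0$.
\end{proposition}

\begin{proof}
We may assume that $x$ has entries $\pm1$ and that $F:=E_D\cap B$ is nonempty.

\proofstep{1}{Two families of tests}
A \emph{test} is a nonempty set $A\subset E_D$ together with signs $x_v$ on its vertices. We define two families of tests and give each test a cost $w\ge\log D$.

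Call a set of edges \emph{$\lambda$-rich} if, in each of its components, every vertex lies on at least $\lambda$ edges. Unions of $\lambda$-rich sets are $\lambda$-rich, so every set $Y$ has a largest $\lambda$-rich subset $Y^\lambda$. Call $Y$ a \emph{block} if it is a component of the set of edges of $E_D$ spanned by its own vertices. The first family consists of the sets $A=Y\setminus Y^{2\lambda}$, where $Y$ is a block. If $Y$ has $n$ vertices and $N$ edges, the cost is
\[
 w=Cn\log(D+DN/n).
\]
To count such blocks, explore $Y$ from a given edge by breadth-first search. For each of the $n-m$ new vertices, record the step at which it appears and which of at most $mD$ close edges contains it. The record determines $Y$, because a close edge all of whose vertices have been seen belongs to $Y$. So at most $\binom{mDN}{n-m}$ such blocks contain a given edge. Moreover $N\le n^m$, and each block gives at most $N$ sets $A$.

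Call two nonempty $j$-fibers of $E_D$ adjacent if they contain close edges. This graph has degree at most $mD^2$. For the second family, take a connected set of $n$ such fibers, with $N$ edges in all, and let $A$ be the union of $g$ of the $j$-cells of these $N$ edges. Then $A$ has at most $mn+g$ vertices. The cost is
\[
 w=C\bigl(n\log D+g\log(\ee N/g)\bigr).
\]

For $C$ large, the sum of $\ee^{-w}$ over the tests containing a given edge is at most one. Hoeffding's inequality and Lemma~\ref{lem:LLL}, with $\kappa=D^{-2}$, give signs such that every test satisfies
\begin{equation}\label{eq:test}
 \Bigl|\sum_{e\in A}\eps_eb_ex^e\Bigr|
 \le\bigl(2|A|\,(w+\kappa|A|+\log(4/\kappa))\bigr)^{1/2}
 \lesssim\sqrt{|A|w}+\frac{|A|}D .
\end{equation}

\proofstep{2}{Proof of \eqref{eq:crude}}
Put $\Phi:=\max_j\Phi_j(D)$. Since $|F|\le K$ and $|F|\le DK_i$ for all $i$, formula \eqref{eq:Phi} gives $|F|\le D\Phi$.

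For $\lambda=1,2,4,\ldots$, let $A_\lambda:=F^\lambda\setminus F^{2\lambda}$. These sets partition $F$. No nonempty subset of $A_\lambda$ is $2\lambda$-rich, so each has, for some $j$, a $j$-cell with fewer than $2\lambda$ edges. By Lemma~\ref{lem:count}, $|A_\lambda|\lesssim\lambda^{5/12}\Phi$.

Let $n_\lambda$ be the number of pairs consisting of a component of $F^\lambda$ and one of its vertices. The edges of that component through that vertex either meet $F^{2\lambda}$ or all lie in $A_\lambda$. Hence $n_\lambda\le n_{2\lambda}+m|A_\lambda|/\lambda$, and therefore $n_\lambda\lesssim\lambda^{-7/12}\Phi$.

By maximality, each component $Y$ of $F^\lambda$ is a block, and $A_\lambda\cap Y=Y\setminus Y^{2\lambda}$. By concavity, the total cost of these tests is
\[
 \lesssim n_\lambda\log(D+D|F|/n_\lambda)\lesssim\lambda^{-7/12}\Phi\log(D\lambda).
\]
Now \eqref{eq:test} and the Cauchy--Schwarz inequality give
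\[
 \Sigma\lesssim\sum_\lambda\lambda^{-1/12}\Phi\sqrt{\log(D\lambda)}+\frac{|F|}D\lesssim\Phi\sqrt{\log D}.
\]

\proofstep{3}{Proof of \eqref{eq:fine}}
The $N_j$ edges in the statement fill at most $K_j$ of the $j$-fibers of $E_D$, and $F$ is a union of their $j$-cells. For $\lambda=1,2,\ldots,D/2$, now let $A_\lambda$ be the union of the cells in $F$ with size in $[\lambda,2\lambda)$. Let $A_D$ be the union of the larger ones.

Splitting the fibers into connected sets divides each $A_\lambda$ into tests of the second family. For $\lambda<D$ there are at most $|A_\lambda|/\lambda$ cells, so the total cost is
\[
 \lesssim K_j\log D+\frac{|A_\lambda|}\lambda\log\frac{\ee\lambda N_j}{|A_\lambda|}.
\]
For $\lambda=D$ each test has $g\le N/D\le n$, so the total cost is $\lesssim K_j\log D$. Since $|F|\le DK_j$, we obtain
\[
 \Sigma\lesssim\sum_{\lambda<D}\frac{|A_\lambda|}{\sqrt\lambda}\Bigl(\log\frac{\ee\lambda N_j}{|A_\lambda|}\Bigr)^{1/2}+K_j\sqrt D\log D .
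\]
Apply Lemma~\ref{lem:count} with $d=N_j/K_j$. The factor $(|A_\lambda|/N_j)^{3/(4q)}$ absorbs $\log(N_j/|A_\lambda|)$. So the term of index $\lambda$ is $\lesssim\lambda^{-1/12}\sqrt{\log2\lambda}\,\Phi_j(N_j/K_j)$, which is summable.
\end{proof}

\subsection{Summation over the levels}

\begin{proposition}\label{prop:low}
With the signs of Proposition~\ref{prop:level} on each $E_D$, we have $\|\eps a\|_\op\lesssim1$.
\end{proposition}

\begin{proof}
Let $\|x\|\le1$, and order each $V_i$ by decreasing $|x_v|$. For $k=1,2,4,\ldots$, take the block of ranks $k,\ldots,2k-1$. Write the largest modulus on it as $(\mu_{i,k}/k)^{1/p}$. Then $\sum_k\mu_{i,k}\le3$. The level $D$ and the box with parameters $(k_1,\ldots,k_m)$ contribute to $P(x)$ at most a constant times
\begin{equation}\label{eq:contribution}
 D^{-1/q}K^{-1/p}\,\Sigma\,\prod_i\mu_{i,k_i}^{1/p},
\end{equation}
where $\Sigma$ satisfies \eqref{eq:crude} and \eqref{eq:fine}.

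Since $(m-1)/p\ge1$, H\"older's inequality shows that the sum of $\prod_i\mu_{i,k_i}^{1/p}$ over the boxes with fixed ratios $k_i/k_{i'}$ is bounded. The same holds with one coordinate omitted. Also, only $O((s+1)^m)$ choices of the ratios have $\Delta_j(D)=2^s$.

If $\Delta_j(D)\ge D^{1/4}$ for all $j$, use \eqref{eq:crude}. By the preceding remarks, these boxes contribute $O(D^{-c})$ in total. This is summable over $D$.

Otherwise, choose $j$ with $\Delta_j(D)<D^{1/4}$ and use \eqref{eq:fine}. Since $m/q\le1$, we have $DK_j\le\Delta_j(D)D^{1/q}K^{1/p}$. So the second term of \eqref{eq:fine} also contributes $O(D^{-c})$.

For the first term, fix $j$ and $(k_i)_{i\ne j}$, and let $d_D$ be the value of $N_j/K_j$ at level $D$. The bound on the fibers gives $\sum_Dd_D/D\le1$. We claim that
\begin{equation}\label{eq:schur}
 \sum_{D,\,k_j}\Bigl(\frac{d_D}D\Bigr)^{1/q}\mu_{j,k_j}^{1/p}\,\Delta_j(d_D)^{-1/(8q)}\lesssim1 .
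\end{equation}
For $s\in\mathbb Z$, group the levels with $2^s\le d_D<2^{s+1}$, and let $\psi_s$ be the sum of $d_D/D$ over the group. These numbers decrease geometrically within a group, so the sum of their $1/q$-th powers is $\lesssim\psi_s^{1/q}$. For a fixed $i\ne j$, the last factor in \eqref{eq:schur} is $\lesssim2^{-c|\log_2(k_j/k_i)-s|}$. The inequalities of H\"older and Young now prove the claim.

The unused factor $\Delta_j(d_D)^{-1/(8q)}$ decays geometrically in the ratios of the $k_i$, $i\ne j$. Hence the remaining sum in \eqref{eq:contribution} is bounded.
\end{proof}

\section{Exponents above the second threshold}\label{sec:high}

In this section $m-1<p\le m$ and $S_p(a)\le1$. In particular, $p>2$ and $a_e\le1$.

\subsection{Degrees and regular vectors}

For $z\ge0$ we have $\sum_vz_v\rho_v(x)^{1/2}\le Q(|x|+z)$. By duality,
\begin{equation}\label{eq:dual}
 \sum_v\rho_v(x)^{p'/2}\lesssim1\qquad(\|x\|\le2).
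\end{equation}

\begin{lemma}\label{lem:regular}
\textup{(a)} A vertex lies on $O(\alpha^{-C})$ edges with $a_e\ge\alpha$.

\textup{(b)} Call a dyadic vector \emph{regular} if $\sigma_v(x)\le C_0|x_v|^p$ for all $v$. For a suitable $C_0=C_0(m,p)$,
\[
 \sup_{\|x\|\le1}|P(x)|\lesssim\sup\{|P(x)|:x\text{ regular},\ \|x\|\le1\}.
\]
\end{lemma}

\begin{proof}
(a) Among $N$ such edges through $v$, there are $k\ge N^{1/(m-1)}$ with distinct vertices in some part. Put $x=1$ at $v$, $x=k^{-1/p}$ on their other vertices, and $x=0$ elsewhere. Then $\alpha k^{1-(m-1)/p}\le Q(x)\lesssim1$.

(b) Starting from $y=|x|$, iterate the map $y_v\mapsto|x_v|+(c\rho_v(y)^{1/2})^{1/(p-1)}$. The iterates increase. For small $c$, their norms are at most $2$ by \eqref{eq:dual}. The limit satisfies $y\ge|x|$ and $c\sigma_v(y)\le y_v^p$. Round it up to a dyadic vector, apply \eqref{eq:domination}, and divide by $4$.
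\end{proof}

Setting coordinates equal to zero preserves regularity. We also note that a part of $a$ with maximal degree $\Delta$ contributes at most $\Delta\sum_v|x_v|^m\le\Delta\|x\|^m$ to $P(x)$, whatever the signs.

\subsection{Signs on one scale}

Say that $a$ has \emph{scale} $L$ if $L^{-2}<a_e\le L^{-1}$ for every edge. We always assume that $L\ge L_0$, a large constant. By Lemma~\ref{lem:regular}(a), there is $A=A(m,p)\ge1$ such that at most $L^A$ vertices and $L^A$ edges lie within distance $6$ of any vertex.

Put $\gamma:=1/(4mp^2)$. At scale $L$,
\begin{equation}\label{eq:variance}
 \Bigl(\sum_e(a_ex^e)^2\Bigr)^{1/2}\lesssim L^{-1/(mp)}=L^{-4p\gamma}\qquad(\|x\|\le2).
\end{equation}
Indeed, the edges having a vertex with $|x_v|\le L^{-1/(mp)}$ are controlled by \eqref{eq:dual}, since $p'\le2$. There are only $O(L)$ other edges.

\begin{proposition}\label{prop:scale}
If $a$ has scale $L\ge L_0$, there are signs with the following properties.
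\begin{enumerate}
\item[(i)] $|P(x)|\lesssim\|x\|^m$ for all $x$.
\item[(ii)] Let $\varnothing\ne I\subsetneq[m]$. Let $h$ be a dyadic vector vanishing on $V_I$, with $\|h\|\le1$ and all nonzero entries at least $L^{-\gamma}$ in modulus. For every $z\in\R^{V_I}$ with $\|z\|\le1$, there is $\zeta\in\R^{V_I}$ with $\|\zeta\|\le\|z\|$ and
\[
 |P(z+h)|\lesssim\sum_{v\in V_I}\sigma_v(\zeta+h)+L^{-\gamma}.
\]
\end{enumerate}
\end{proposition}

The proof sorts the test vectors according to a small fingerprint, as in the container method \cite{KW,BMS,ST}. Vectors with a common fingerprint behave like test vectors for a form of degree $m-1$. Since $m-1<p$, Lemma~\ref{lem:gauss}(b) applies to them.

\begin{proof}
Let $\eta$ be the integer power of $2^{-p}$ with $L^{-1/(8m^2)}\le\eta<2^pL^{-1/(8m^2)}$.

\proofstep{1}{Reduction to a window}
Let $\tau\in\{1,\eta,\eta^2,\ldots\}$. A \emph{$\tau$-vector} is a regular vector $z$ whose nonzero entries satisfy
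\[
 \eta\tau<|z_v|^p\le\tau L^{pA}.
\]
When $p<m$ we also require $\|z\|\le1$. In both cases $\|z\|^m\le\|z\|^p$. Let $P_\tau(z)$ be the part of $P(z)$ coming from the edges that have a vertex with $|z_v|^p\le\tau$. For (i), it suffices to arrange that
\begin{equation}\label{eq:window}
 |P_\tau(z)|\lesssim\|z\|^p\qquad\text{for all $\tau$ and all $\tau$-vectors $z$}.
\end{equation}
Indeed, let $x$ be regular with $\|x\|\le1$, and let $z_\tau$ be its restriction to the window above. Each vertex lies in $O(1)$ windows. The sum $\sum_\tau P_\tau(z_\tau)$ counts every edge once, except for some edges with $|x^e|\le L^{-A}\max_{v\in e}|x_v|^m$. These contribute at most $1$.

Only $O(1)$ values of $\tau$ need attention. For $p=m$, homogeneity reduces \eqref{eq:window} to $\tau=1$. For $p<m$, it is trivial when $\tau\le L^{-C}$, because $|P_\tau(z)|\le L^A(\tau L^{pA})^{m/p-1}\|z\|^p$.

\proofstep{2}{Fingerprints}
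Call a nonzero entry $\xi$, and the vertex carrying it, \emph{heavy} if $|\xi|^p\ge\tau/\eta$, and \emph{light} otherwise. Put $\pi(\xi):=\min\{1,\eta|\xi|^p/\tau\}$. In the window, $\pi(\xi)\ge\eta^2$. Fix an odd integer $s$ of size $C_1\log L$, with $C_1$ large.

A \emph{fingerprint} of $z$ is a sequence $\rr=(r_1,\ldots,r_s)$ of vectors, each obtained from $z$ by deleting some light entries. Let $R$ be the union of their supports. Below, $J$ ranges over the nonempty proper subsets of edges. Let $\widehat\rho_J$ be the median of the $s$ numbers
\begin{equation}\label{eq:estimator}
 \sum_{e\supset J}a_e^2\prod_{u\in e\setminus J}\frac{r_i(u)^2}{\pi(r_i(u))}\qquad(1\le i\le s),
\end{equation}
where $0/0:=0$. We say that $\rr$ \emph{fits} $z$ if the following conditions hold.
\begin{enumerate}
\item[(F1)] $\widehat\rho_J\le100\rho_J(z)$ for all $J$.
\item[(F2)] For each light vertex $v$ there is a set $\mathcal E_v$ of edges through $v$ such that
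\[
 \sum_{e\in\mathcal E_v}a_e|z^e|\le L^{-1/2}\eta\tau,
 \qquad
 \sum_{e\ni v,\ e\notin\mathcal E_v}(a_ez^e)^2\le2\sum_{J\ni v}(z^J)^2\widehat\rho_J .
\]
\end{enumerate}
We claim that every $\tau$-vector is fitted by a fingerprint with
\begin{equation}\label{eq:small}
 \tau|R|\le2s\eta\|z\|^p .
\end{equation}

Fix a light vertex $v$ and consider the edges through $v$ inside $\supp z$. Assign each edge with a heavy vertex to its set $J$ of light vertices. Divide the other edges into $O(\log L)$ classes, on each of which $(a_ez^e)^2$ varies by a factor of at most $2$.

Put $k:=\lceil800\eta^{-2m}\rceil$. By the Erd\H os--Rado lemma \cite{ER}, a family of more than $m!k^m$ edges contains a sunflower, that is, $k$ edges whose pairwise intersections all equal one set $J$. Remove sunflowers from each class for as long as possible, and assign their edges to the corresponding $J$. Let $\mathcal E_v$ be the set of edges left over. For large $L$ we have $|\mathcal E_v|\le\eta^{-3m^2}$, and each of its edges has $a_e|z^e|\le L^{-1}(\tau/\eta)^{m/p}$. This gives the first inequality in (F2).

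Now construct each $r_i$ by keeping each entry $z_u$ independently with probability $\pi(z_u)$. The sum \eqref{eq:estimator} has mean $\rho_J(z)$. So it exceeds $100\rho_J(z)$ with probability at most $1/100$.

Consider the part of \eqref{eq:estimator} coming from the edges assigned to $J$ at $v$. The edges with a heavy vertex give constant terms. The terms from one sunflower are independent, and the variance of their sum is at most $2\eta^{-2m}/k\le1/400$ times its squared mean. By the triangle inequality in $L_2$, the whole part has standard deviation at most $1/20$ of its mean. So it falls below half its mean with probability at most $1/100$.

After taking medians, each of these two kinds of failure has probability at most $2^s100^{-s/2}=5^{-s}$. Each depends on the choices at no more than $L^A$ vertices, and each vertex affects $L^{O(1)}$ of them. For $C_1$ large, Lemma~\ref{lem:LLL} applies with $\kappa=L^{-A}$. When no failure occurs, (F1) and (F2) hold. Conditionally on this, $\Pp(u\in R)\le2s\pi(z_u)$. Hence some outcome also satisfies \eqref{eq:small}.

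\proofstep{3}{Localization}
Let $\rr$ fit $z$. Join two points of $R$ when their distance is at most $5$, and call the components \emph{clusters}. For a cluster $R'$, let $\rr'$ be the restriction of $\rr$ to $R'$. Let $z'$ be the restriction of $z$ to the vertices within distance $2$ of $R'$. The vectors $z'$ have disjoint supports.

The fingerprint $\rr'$ fits $z'$. To see this, note that the heavy vertices of $z'$ lie in $R'$. If every vertex of $J$ is within distance $1$ of $R'$, then $\widehat\rho_J$, $\rho_J$ and $z^J$ are unchanged by the restriction. This applies to every $J$ with $\widehat\rho_J(\rr')>0$, which gives (F1). It also applies to every $J$ that meets $\supp z'$ and has $\widehat\rho_J(\rr)>0$, which gives (F2).

Consider an edge contributing to $P_\tau(z)$ but to no $P_\tau(z')$. It has a light vertex $v$, and $v$ is at distance at least $2$ from $R$. Then $\widehat\rho_J=0$ for all $J\ni v$, so the edge lies in $\mathcal E_v$. Therefore
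\begin{equation}\label{eq:pieces}
 |P_\tau(z)|\le\sum_{R'}|P_\tau(z')|+\|z\|^p .
\end{equation}

\proofstep{4}{Vectors with a common fingerprint}
Fix $\tau$, a fingerprint $\rr$ with a single cluster $R$, and an integer power $M$ of $2$. Let $X$ be the set of $\tau$-vectors that are fitted by $\rr$, are supported within distance $2$ of $R$, and satisfy $M/2<\|z\|^p\le M$. Suppose that $X$ contains a vector $z_0$. Then $M^{m/p}\le M$. Put $Z:=\max_{z\in X}|P_\tau(z)|$. We claim that
\begin{equation}\label{eq:class}
 \E Z\lesssim M .
\end{equation}

Write $P_\tau(z)=\langle\eps,c(z)\rangle$, so that $\|c(z)\|_2\le Q(z)\le M$. All members of $X$ have the same heavy entries. So Lemma~\ref{lem:gauss}(a) applies with $s_v(z)=\sigma_v(z)$ at light vertices and $s_v(z)=0$ elsewhere. By (F2), at a light vertex,
\[
 s_v(z)\le s'_v(z)+L^{-1/2}\eta\tau,
 \qquad
 s'_v(z):=\Bigl(2\sum_{J\ni v}(z^J)^2\widehat\rho_J\Bigr)^{1/2}.
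\]
Put $n:=\lfloor M/(\eta\tau)\rfloor$. Then $|R|\le|\supp z|\le n$ on $X$, and at most $nL^{A+1}$ pairs $(v,\xi)$ with $\xi\ne0$ occur. The sum of the $n$ largest moduli among that many Gaussians has mean $O(n\sqrt{\log L})$. So the term $L^{-1/2}\eta\tau$ contributes $O(M)$ to $W(s)$.

To bound $W(s')$, take $z_1,\ldots,z_T\in X$. Put $y:=\max_i|z_i|$ and $w:=y+T^{1/p}|z_0|$, so that $\|w\|\le2(TM)^{1/p}$. Insert $w_u^2\ge y_u^2+T^{2/p}z_0(u)^2$ into $\rho_v(w)$, and keep only the terms with at least one factor from $z_0$. By (F1),
\[
 \rho_v(w)\ge T^{2/p}\sum_{J\ni v}(y^{J\setminus\{v\}})^2\rho_J(z_0)
 \ge\frac{T^{2/p}}{100}\sum_{J\ni v}(y^{J\setminus\{v\}})^2\widehat\rho_J .
\]
Hence $s'_v(z_i)\le15\,T^{-1/p}|z_i(v)|\,\rho_v(w)^{1/2}$. The sum in Lemma~\ref{lem:gauss}(b) is therefore at most
\[
 60\,T^{-1/p}Q(w)\lesssim T^{(m-1)/p}M .
\]
Since $p>m-1$, this proves \eqref{eq:class}.

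The function $Z$ is convex in $\eps$. By regularity, its Lipschitz constant is at most
\[
 \max_{z\in X}\Bigl(\sum_{|z_v|^p\le\tau}\sigma_v(z)^2\Bigr)^{1/2}\le C_0\sqrt{\tau M}.
\]
Talagrand's inequality \cite{Talagrand} states that a convex $\ell$-Lipschitz function of random signs exceeds its mean by $u$ with probability at most $C\ee^{-cu^2/\ell^2}$. Thus, for large $C_2$,
\begin{equation}\label{eq:bad1}
 \Pp\bigl\{Z>C_2(M+\tau|R|\log L)\bigr\}\le L^{-cC_2^2|R|}.
\end{equation}

\proofstep{5}{Choice of the signs}
The event in \eqref{eq:bad1} depends on at most $|R|L^A$ signs. A given sign occurs in at most $L^{Cr}$ such events with $|R|=r$, where $C$ does not depend on $C_2$. Indeed, there are $L^{O(r)}$ choices of the cluster, $O(2^s\log L)$ choices at each of its points, and $O(\log(rL))$ choices of $(\tau,M)$.

We add a second family of events. Take $I$ and $h$ as in (ii), with $\supp h$ connected through steps of length at most $2$. Note that $|\supp h|\le L^{p\gamma}$. Corollary~\ref{cor:HL}, estimate \eqref{eq:variance} and Talagrand's inequality give
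\begin{equation}\label{eq:bad2}
 \Pp\Bigl\{\max_z|P(z+h)|>CS^I(h)+L^{-2p\gamma}\Bigr\}\le C\exp(-cL^{4p\gamma}).
\end{equation}
This event depends on at most $L^{A+p\gamma}$ signs, and a given sign occurs in at most $\exp(CL^{p\gamma}\log L)$ such events. For $C_2$ and $L_0$ large, Lemma~\ref{lem:LLL} with $\kappa=L^{-A}$ gives signs avoiding all the events in \eqref{eq:bad1} and \eqref{eq:bad2}.

For these signs, \eqref{eq:pieces} and \eqref{eq:small} give
\[
 |P_\tau(z)|\lesssim\|z\|^p+\tau|R|\log L\lesssim(1+\eta\log^2L)\|z\|^p\lesssim\|z\|^p .
\]
This proves (i).

For (ii), split $h$ into its at most $L^{p\gamma}$ connected parts $h'$. Their sets of neighbors in $V_I$ are disjoint. So $P(z+h)=\sum_{h'}P(z'+h')$, where $z'$ is the restriction of $z$ to the neighbors of $h'$. Take a maximizer for $S^I(h')$ supported on these neighbors, and multiply it by $\|z'\|$. The sum of these vectors over $h'$ is the required $\zeta$.
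\end{proof}

\subsection{Summation over the scales}

\begin{proposition}\label{prop:high}
If $m-1<p<m$ and $S_p(a)\le1$, there are signs with $\|\eps a\|_\op\lesssim1$.
\end{proposition}

\begin{proof}
The entries larger than $1/L_0$ form a hypergraph of bounded degree, and we sign them arbitrarily. Split the rest into parts of scales $L_\nu:=L_0^{2^\nu}$, $\nu\ge0$. Sign each part by Proposition~\ref{prop:scale}, and denote its polynomial and square functions by $P^{(\nu)}$ and $\sigma^{(\nu)}_v$.

Let $x$ be dyadic with $\|x\|\le1$, and put $\Gamma:=(A+1)/(m-p)$. Let $h_\nu$ consist of the entries of $x$ with modulus at least $L_\nu^{-\gamma}$. Let $z_\nu$ consist of those with modulus in $(L_\nu^{-\Gamma},L_\nu^{-\gamma})$. Then $\sum_\nu\|z_\nu\|^p\lesssim1$. An edge having a vertex with $|x_v|\le L_\nu^{-\Gamma}$ satisfies $|x^e|\le L_\nu^{-\Gamma(m-p)}\max_{v\in e}|x_v|^p$. Therefore
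\[
 P^{(\nu)}(x)=\sum_{I\subset[m]}P^{(\nu)}\bigl(z_\nu|_{V_I}+h_\nu|_{V\setminus V_I}\bigr)+O(L_\nu^{-1}).
\]
The term $I=\varnothing$ is at most $L_\nu^{mp\gamma-1}$ in modulus, and the term $I=[m]$ is $O(\|z_\nu\|^p)$. Both are summable over $\nu$.

Fix any other $I$, and let $\zeta_\nu$ be given by Proposition~\ref{prop:scale}(ii). It remains to bound the sum of
\[
 u_{\nu,v}:=\sigma_v^{(\nu)}\bigl(\zeta_\nu+h_\nu|_{V\setminus V_I}\bigr)\qquad(\nu\ge0,\ v\in V_I).
\]
The vector $\zeta:=\max_\nu|\zeta_\nu|$ has bounded norm, and $u_{\nu,v}\le\sigma_v(\zeta+|x|)$. By \eqref{eq:variance}, $u_{\nu,v}\lesssim L_\nu^{-4p\gamma}$. Finally, $u_{\nu,v}$ vanishes outside a set $Y_\nu$ of at most $L_\nu^{A+1}$ vertices.

Choose $k$ with $2^{-k}(A+1)\le p\gamma$. For each $\nu$, the vertices in $\bigcup_{\nu'\le\nu-k}Y_{\nu'}$ contribute $O(L_\nu^{-3p\gamma})$. Apart from these terms, each vertex occurs for at most $k$ values of $\nu$. The total is therefore $\lesssim1+kQ(\zeta+|x|)\lesssim1$.
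\end{proof}

\section{Exponents between the thresholds}\label{sec:ramsey}

Let $G\subset A_1\times\dots\times A_m$ be finite. We regard $G^n$ as a subset of $A_1^n\times\dots\times A_m^n$. Call $G$ a \emph{template} for $p$ if
\begin{equation}\label{eq:template}
 \|\one_G\|_\op>1
 \qquad\text{and}\qquad
 S_p(\one_{G^n})\le m\quad\text{for all }n .
\end{equation}
For $m/(m-1)<p\le2$, take $G=\{u\in\mathbb Z_2^m:\sum_iu_i=0\}$. Each fiber of $G^n$ has one point, and constant vectors give $\|\one_G\|_\op\ge2^{m-1-m/p}>1$. For $p>2$ we need an inequality with constant exactly one, so that it survives tensor powers.

\subsection{An entropy estimate}

Let $b$ be a probability on a finite set $F$. For $A\subset F$, put $\Ent(A):=\sum_{e\in A}b_e\log(b(A)/b_e)$. The \emph{cycle rank} of a graph is its number of edges, minus its number of vertices, plus its number of components.

\begin{lemma}\label{lem:entropy}
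Let $\mathcal S$ be a family of subsets of $F$, any two of which share at most one point. Suppose that, for every $A\subset F$, the incidence graph between $A$ and $\mathcal S$ has cycle rank at most $\kappa|A|$. Then
\[
 \sum_{S\in\mathcal S}\Ent(S)\le(1+\kappa)\Ent(F).
\]
\end{lemma}

\begin{proof}
For disjoint sets of masses $u$ and $v$, the entropy of the union exceeds the sum of the entropies by
\[
 \varphi(u,v):=(u+v)\log(u+v)-u\log u-v\log v .
\]
This function is increasing in each variable, concave, and homogeneous of degree one.

Insert the points one at a time, in decreasing order of $\eta_e:=b_e\log(1/b_e)$. Let $A$ be the set of points preceding $e$. Suppose that the members of $\mathcal S$ through $e$ meet components of $A$ of masses $u_1,\ldots,u_k$, with $c_i\ge1$ members meeting the $i$th component. These members are disjoint outside $e$. By concavity, $\sum_S\Ent(S\cap A)$ increases by at most
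\[
 \sum_i\varphi(u_i,c_ib_e)\le\sum_i\varphi(u_i,b_e)+\eta_e\sum_i(c_i-1).
\]
The sum of the entropies of the components increases by at least $\sum_i\varphi(u_i,b_e)$, and its final value is at most $\Ent(F)$. The cycle rank increases by $\sum_i(c_i-1)$. By the hypothesis and summation by parts, the last terms add up to at most $\kappa\sum_e\eta_e=\kappa\Ent(F)$.
\end{proof}

\subsection{Construction of the templates}

\begin{proposition}\label{prop:template}
A template exists for every $2<p\le m-1$.
\end{proposition}

\begin{proof}
Put $r:=\lceil p\rceil+1$ and $\omega:=r-p$. Then $4\le r\le m$, $1\le\omega<2$ and $r/p<2$.

\proofstep{1}{A large support with sparse small subsets}
We use the deletion argument of Brown, Erd\H os and S\'os \cite{BES}. Choose $d\in(r/p,2)$ such that no interval $(kr/p,kd]$ with $1\le k\le r^2$ contains an integer. Keep each point of $[n]^r$ independently with probability $n^{d-r}$. For a set $A$ of points, let $v(A)$ be the sum of the sizes of its $r$ projections. The expected number of kept sets with given values of $|A|\le r^2$ and $v(A)$ is $O(n^{v(A)-(r-d)|A|})$. This is $o(n^d)$ unless
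\begin{equation}\label{eq:sparse}
 r|A|-v(A)\le\frac rp\,(|A|-1).
\end{equation}
Delete one point from each violating set. For large $n$, we obtain $F\subset[n]^r$ with $|F|>n^{r/p}$ such that \eqref{eq:sparse} holds whenever $A\subset F$ and $1\le|A|\le r^2$.

A \emph{star} is the set of points of $F$ with a given value in a given coordinate, provided it has at least two points. By \eqref{eq:sparse} with $|A|=2$, two stars share at most one point. Call a family $\mathcal S$ of stars \emph{excessive} if
\[
 \sum_{S\in\mathcal S}\Ent(S)>\omega\Ent(F)
\]
for some probability $b$. The family of all stars is excessive. Indeed, for uniform $b$ the left side is at least $r\log(|F|/n)>\omega\log|F|$.

\proofstep{2}{An excessive family has at least $r$ stars}
Let $|\mathcal S|\le r-1$. We verify the hypothesis of Lemma~\ref{lem:entropy} with $\kappa=\omega-1$. After removing vertices of degree at most one and passing to components, it suffices to consider a connected incidence graph of minimal degree at least two. Let it have $N$ points, $k\le r-1$ stars and cycle rank $\beta\ge1$. We must show that $\beta\le(\omega-1)N$.

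Each point lies in at least two stars, so $N\le\binom k2$ and $N\le r-2+\beta$. The number of incidences minus $k$ equals $N-1+\beta$, and it is at most the left side of \eqref{eq:sparse}. Hence
\[
 \beta\le\Bigl(\frac rp-1\Bigr)(N-1),
 \qquad\text{or equivalently}\qquad
 r\beta\le\omega(N-1+\beta).
\]
If $\beta=1$, then $\omega\ge r/N\ge1+1/N$, as required.

If $\beta\ge2$, then $r\ge5$, since three stars form at most one cycle. Moreover,
\[
 \omega\ge\frac{r\beta}{r-3+2\beta}\ge\frac{2r}{r+1},
 \qquad\text{so}\qquad
 \omega(r-\omega)\ge\frac{2r^2(r-1)}{(r+1)^2}\ge r .
\]
Thus $r/p\le\omega$, and again $\beta\le(\omega-1)N$.

\proofstep{3}{A minimal excessive family}
Take a minimal excessive family. The coordinates divide it into at most $r$ classes of pairwise disjoint stars. By Step~2, we can refine this division into exactly $r$ nonempty classes. Complete the $i$th class to a partition of $F$ by adding singletons, and let $e_i$ be the part containing $e$. For $r<i\le m$, let $e_i$ be constant. The map $e\mapsto(e_1,\ldots,e_m)$ is injective. Let $G$ be its image.

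Write $H$ for Shannon entropy. Then $H(e)-H(e_i)$ is the sum of $\Ent(S)$ over the $i$th class, for $i\le r$. The family is excessive, and omitting any class leaves a family that is not. Therefore
\begin{align}
 \sum_iH(e_i)&<pH(e)&&\text{for some distribution on $G$},\label{eq:ent1}\\
 \sum_{i\ne j}H(e_i)&\ge(p-1)H(e)&&\text{for every distribution on $G$ and every $j$}.\label{eq:ent2}
\end{align}

\proofstep{4}{Verification of \eqref{eq:template}}
We use the duality between entropy inequalities and product inequalities \cite{CCE}. It follows from the formula
\[
 \log\sum_ef(e)=\max\bigl(H(e)+\E\log f(e)\bigr),
\]
where the maximum is over all distributions. Take for $x^{(i)}$ the $1/p$-th power of the law of $e_i$ in \eqref{eq:ent1}. This gives $\|\one_G\|_\op>1$.

Inequality \eqref{eq:ent2} passes to $G^n$, by the chain rule and because conditioning decreases entropy. Consequently $\sum_{e\in G^n}\prod_{i\ne j}f_i(e_i)\le\prod_{i\ne j}\|f_i\|_{p-1}$ for $f_i\ge0$. Since $p'\le2$ and $p'(p-1)=p$,
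\begin{equation}\label{eq:Sbound}
 \sum_{v\in V_j}\rho_v(x)^{p'/2}\le\sum_{e\in G^n}\prod_{i\ne j}|x^{(i)}_{e_i}|^{p'}\le\prod_{i\ne j}\|x^{(i)}\|_p^{p'} .
\end{equation}
H\"older's inequality now gives $S_p(\one_{G^n})\le m$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $G$ be a template and put $\Lambda_n:=G^n$. A \emph{combinatorial subspace} of dimension $k$ is determined by $k$ disjoint nonempty sets of positions and a fixed letter at every other position. It consists of the words that have these fixed letters and are constant on each of the $k$ sets. We use the density Hales--Jewett theorem of Furstenberg and Katznelson \cite{FK}: for every $k$ and $\delta>0$, and all large $n$, every subset of $G^n$ of density at least $\delta$ contains such a subspace.

Suppose that $t$ is supported on $G^n$, that $\|t\|_\op\le1$, and that the mean of $|t|$ on $G^n$ is at least $2\delta$. Then $|t_e|\ge\delta$ on a set of density at least $\delta$. After multiplying $t$ by a unimodular scalar, $\operatorname{Re}t_e\ge\delta/2$ on a set of density at least $\delta/4$. For large $n$, this set contains a combinatorial subspace of dimension $k$.

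The box spanned by that subspace meets $G^n$ exactly in the subspace, which is a copy of $G^k$. Testing $t$ on tensor powers of nonnegative maximizers for $\one_G$ gives
\[
 1\ge\frac\delta2\,\|\one_G\|_\op^k .
\]
This is false for large $k$. Hence the best constants $\delta_n$ tend to zero.

For $p\le2$, the support is $\{u\in(\mathbb Z_2^n)^m:\sum_iu_i=0\}$. Multiply all $m$ arguments of a form by the same character of $\mathbb Z_2^n$, and average over the characters. This restricts the coefficients to $\Lambda_n$ without increasing the norm, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For $1<p\le m/(m-1)$ use Proposition~\ref{prop:low}; the case $p=1$ is trivial. For $m-1<p<m$ use Proposition~\ref{prop:high}. For $p>m$ use Corollary~\ref{cor:HL} with $I=[m]$ and $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Theorem~\ref{thm:C} shows that (i) implies (ii). Theorem~\ref{thm:B} gives the converse for $p\ne m$. For $p=m$, let $\Lambda$ be finite and nonempty, and put $L:=S_m(\one_\Lambda)$ and $a:=L^{-1}\one_\Lambda$. If $L\ge L_0$, then $a$ has scale $L$, and Proposition~\ref{prop:scale}(i) applies. If $L<L_0$, the degrees are bounded by Lemma~\ref{lem:regular}(a), and any signs will do.
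\end{proof}

For $p=m$ and general moduli, adding the bounds of Proposition~\ref{prop:scale}(i) over the scales $L_\nu$ gives the iterated logarithm stated in the introduction.

\begin{proof}[Proof of Corollaries~\ref{cor:BL} and~\ref{cor:fibers}]
For $p=m$, the first inequality in \eqref{eq:Sbound} holds on any support $\Lambda$. By the arithmetic--geometric mean inequality, its right side is at most $\Delta$ when each $x^{(i)}$ lies in the unit ball. So $S_m(\one_\Lambda)\le m\Delta^{1-1/m}$, and Theorem~\ref{thm:A} applies. A single fiber with $\Delta$ points has norm $\Delta^{1-1/m}$ for every choice of signs.

The positive part of Corollary~\ref{cor:fibers} is Theorem~\ref{thm:B}. For $m/(m-1)<p\le2$, place the supports $\Lambda_n$ on disjoint sets of coordinates. Each fiber of their union contains at most one point. By Theorem~\ref{thm:C}, no bounded form has coefficients bounded away from zero on this union.
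\end{proof}

\end{document}
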